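\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand*{\dE}{\delta E}
\newcommand*{\Eo}{E_{\rm o}}
\newcommand*{\Ed}{E_{\rm d}}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\dist}{\operatorname{dist}}

\title{The density of states of the Potts model at phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of states of the two-dimensional Potts model on a torus is determined to surface order, for every $q\ge5$ and at every energy of the coexistence interval. It follows that the Maxwell construction converges to the inverse correlation length of the disordered phase. The same limit is proved for the LLR algorithm with windows of width $o(L)$, through an error bound which is uniform in the volume.
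\end{abstract}

\section{Introduction}

Wang--Landau sampling \cite{wl} and the LLR algorithm \cite{llr} give access to the density of states (DOS) at energies which a canonical simulation almost never visits. At a first order transition these energies carry the interface free energy, which is read from the Maxwell construction or, equivalently, from the depth of the minimum of the energy histogram \cite{binder,lk}.

In \cite{guagnelli} Guagnelli applied LLR sampling to a discrete spectrum. For the $q=10$ Potts model he extrapolated the Maxwell construction from lattices of side $L\le192$ and obtained $0.09501(54)$. The reference value $0.094701$ was deduced in \cite{bj} from the correlation length of \cite{bw}, assuming complete wetting. The agreement suggests that the algorithm has no systematic error at surface order, and that the dip of the entropy costs exactly two flat interfaces.

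To the author's knowledge neither statement has been proved since. The convergence proof for LLR \cite{llpr} assumes a smooth DOS and lets the window width tend to zero at fixed volume. The sequence droplet, strip, droplet across the coexistence interval is a well established picture \cite{lz,mm07}, but the rigorous theory \cite{shlosman,dks,is} concerns the magnetisation of the Ising model below $T_c$. For the Potts model at $T_c$, complete wetting was proved for large $q$ in \cite{mmrs}. For all $q>4$ the diagonal correlation length \cite{dghmt} and the Gibbs states \cite{gm} are known, and so is the existence of a bottleneck $\ee^{-cL}$ on the torus, with an unspecified $c$ \cite{gl}. More recently Dober, Glazman and Ott obtained the scaling limits of the interfaces forced by Dobrushin boundary conditions, including the wetting layer \cite{dgo1,dgo2}, and the Wulff shape of the correlation length was shown to become round as $q\downarrow4$ \cite{mm26}.

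The aim here is to compute the DOS itself. Let $\nu$ be the direction dependent inverse correlation length of the disordered phase, $v$ the direction of a side of the torus, and $t$ the fraction of ordered phase which the lever rule assigns to the energy $E$. It will be proved that, for every integer $q\ge5$,
\begin{equation}\label{eq:main}
\log g(E)=\log{\cal Z}(\beta_c)+\beta_cE-L\,W(t)+o(L),
\qquad W(t)=\min\big\{\nu(v),\,\kappa\sqrt t,\,\kappa\sqrt{1-t}\big\},
\end{equation}
where $\kappa$ is the cost of the Wulff droplet of unit area for the tension $\nu/2$. As a consequence the Maxwell construction converges to $\nu(v)$, for the true DOS and for its LLR reconstruction with windows of width $o(L)$.

The algorithm will be recalled first. The free energy of the pure phases and that of a single interface will then be computed, and combined to describe coexistence on the torus. A regularity property of the entropy will turn these estimates into eq.~(\ref{eq:main}). Finally the Maxwell construction and LLR sampling will be treated.

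\section{The algorithm}

The lattice is a square torus with $V=L^2$ sites and periods $Lv$, $Lv^\perp$. Either $v=(1,0)$ and $L$ is an integer, as in \cite{guagnelli}, or $v=(1,1)/\sqrt2$ and $L/\sqrt2$ is an integer. The hamiltonian is
\[
{\cal H}=\sum_{\langle i,j\rangle}(1-\delta_{\sigma_i,\sigma_j}),\qquad \sigma_i\in\{1,\dots,q\},\quad q\ge5 .
\]
Let $g(E)$ be the number of configurations of energy $E$, and put
\[
S(E)=\log g(E),\qquad P_\beta(E)=g(E)\ee^{-\beta E}/{\cal Z}(\beta),\qquad P=P_{\beta_c},\qquad \beta_c=\log(1+\sqrt q).
\]
The letters $c,C$ denote positive constants which may change from line to line. They depend only on $q$ unless otherwise stated.

LLR sampling divides an energy range at the integers $E_k=E_0+k\,\dE$. In each window it looks for the root $a_k$ of
\begin{equation}\label{eq:llr}
\sum_{E=E_k}^{E_{k+1}}\big(E-E_k-\dE/2\big)\,g(E)\,\ee^{-aE}=0 .
\end{equation}
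If $g>0$ in the window the root exists and is unique, because the restricted mean energy decreases strictly from $E_{k+1}$ to $E_k$ as $a$ grows. Up to an additive constant the entropy is then reconstructed as
\begin{equation}\label{eq:rec}
\hat S(E_k)=\dE\sum_{j<k}a_j .
\end{equation}
The error of eq.~(\ref{eq:rec}) with exact roots is the systematic error of the method.

\section{Pure phases}

The random-cluster representation will be used. Put $n=\sqrt q$ and $p=n/(1+n)$. A set $\omega$ of open edges with $k(\omega)$ clusters has weight
\[
w(\omega)=n^{|\omega|}q^{k(\omega)-k(\emptyset)} .
\]
On the torus these weights have sum $Z_T$ and define the measure $\phi_T$. It is obtained from the spins at $\beta_c$ by opening each satisfied bond independently with probability $p$.

The states closed and open are labelled $0$ and $1$. For a set $D$ of edges of the plane, $\phi^i_D$ is the measure with all other edges in state $i$, and $\phi^i$ is its infinite volume limit. Log-supermodularity of $w$ and of its partial sums, the FKG inequality, comparison of boundary conditions, the domain Markov property, finite energy and self-duality will be used freely \cite{grimmett}. Two deeper results, valid for $q>4$, are needed.
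\begin{itemize}
\item[(A)] \cite{dghmt,dst} $\phi^0\ne\phi^1$, and the diameter of a cluster has exponential tails under $\phi^0$. Hence $\nu(x)=-\lim_N N^{-1}\log\phi^0[0\leftrightarrow\lfloor Nx\rfloor]$ is a norm with the symmetries of the lattice, and $\phi^0[x\leftrightarrow y]\le\ee^{-\nu(x-y)}$. With $\cosh\lambda=\sqrt q/2$,
\begin{equation}\label{eq:diag}
\nu\big((1,1)/\sqrt2\,\big)=\sum_{k\ge0}\frac{4\sqrt2}{(2k+1)\sinh[\pi^2(2k+1)/2\lambda]} .
\end{equation}
\item[(B)] \cite{gm} Every thermodynamic limit of finite volume measures, with arbitrary boundary conditions, is a mixture of $\phi^0$ and $\phi^1$.
\end{itemize}
Define
\[
\tau=\nu/2,\qquad h_i=\phi^i[e\text{ open}],\qquad h(t)=(1-t)h_0+th_1 .
\]
The coexistence interval has ends $\Eo=2V(1-h_1/p)$ and $\Ed=2V(1-h_0/p)$.

\paragraph{Tiles and loops.} Each edge is identified with the square \emph{tile} whose diagonals are the edge and its dual. The tiles form a square lattice. Rows, rectangles and distances refer to this lattice, while $\nu$ and $\tau$ are always evaluated on the actual vectors. By self-duality, a symmetry of the tile lattice which exchanges primal and dual vertices exchanges the labels $0$ and $1$.

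Each tile carries two arcs joining midpoints of adjacent sides. They turn around its primal vertices if it is closed, and around its dual vertices if it is open. The arcs form the loops which separate primal from dual clusters. By Euler's formula, on the torus
\begin{equation}\label{eq:loops}
w(\omega)=n^{\#{\rm loops}-V},
\end{equation}
with an extra factor $q$ if a primal cluster winds in two independent directions. A loop is \emph{large} if it winds or has diameter above $r=\lceil\log^2L\rceil$.

For a finite planar $D$, let $Z^i(D)$ be the total weight of the configurations equal to $i$ outside $D$, relative to the weight of the constant configuration $i$. On the torus, define $\tilde Z^i(D)$ in the same way, but keep only the configurations without large loops whose winding cluster is dual ($i=0$) or primal ($i=1$). The corresponding probability measure is $\mu^i_D$. These are restricted ensembles in the sense of Pirogov--Sinai theory. The number of tile sides between $D$ and its complement is $|\partial D|$.

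\begin{lemma}\label{l:local}
There are bounded functions $\psi^i(e,D)$, zero for $e\notin D$, such that
\begin{equation}\label{eq:loc}
|\psi^i(e,D)-\psi^i(e,D')|\le C\ee^{-cd}
\end{equation}
whenever $D$ and $D'$ agree within distance $d$ of $e$, and
\begin{equation}\label{eq:psi}
\log Z^i(D)=\sum_e\psi^i(e,D),\qquad \log\tilde Z^i(D)=\sum_e\psi^i(e,D)+o(1).
\end{equation}
On the torus $\psi^i$ is evaluated on the periodic lift of $D$, and the error is uniform in $D$. Moreover, for $X\subset D$ and $z>0$,
\begin{equation}\label{eq:conc}
\mu^i_D\Big[\,\big||\omega\cap X|-h_i|X|\big|\ge z+C|\partial D|+C\Big]\le Cr^2\ee^{-cz^2/(r^4V)} .
\end{equation}
\end{lemma}

\begin{proof}
By duality take $i=0$. Replace the weight $n$ of an open edge by $y\le n$ and set
\[
\psi^0(e,D)=\int_0^n\phi^0_{D,y}[e\text{ open}]\,\frac{{\rm d}y}{y}.
\]
Differentiating $\log Z^0(D)$ in $y$ gives the first identity in (\ref{eq:psi}).

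Let $\Lambda$ be the box of radius $d$ around $e$. Condition on the clusters which meet its boundary. What remains in $\Lambda$ is a free measure on a subset of $D\cap\Lambda$, so
\[
0\le\phi^0_{D,y}[e\text{ open}]-\phi^0_{D\cap\Lambda,y}[e\text{ open}]
\le\phi^0_{D,y}[e\text{ open},\,e\leftrightarrow\partial\Lambda]\le Cy\ee^{-cd}.
\]
The factor $y$ comes from closing $e$, and the exponential from (A) and domination by $\phi^0$. This proves (\ref{eq:loc}).

In the restricted ensemble, condition on the edges at distance more than $4r$ from $e$ and on the clusters of their endpoints. These clusters stay at distance more than $2r$ from $e$. What remains is a planar free measure on a set which agrees with $D$ within distance $2r$ of $e$, conditioned to have no large loop. By (A) the last conditioning changes the probability that $e$ is open by at most $Cy\ee^{-cr}$. This probability therefore equals its value in the lift of $D$, up to $O(y\ee^{-cr})$. Integration in $y$ gives the second identity.

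The same estimate holds given all edges at distance more than $4r$ from $e$. Split $X$ into $O(r^2)$ classes of edges at such mutual distances, and apply Azuma's inequality in each class. Since $\phi^0_D[e\text{ open}]=h_0+O(\ee^{-c\dist(e,\partial D)})$, eq.~(\ref{eq:conc}) follows.
\end{proof}

A \emph{corner} of $D$ is a vertex at which $\partial D$ turns or crosses itself, and $\chi(D)$ is the number of corners. The set $D$ is \emph{$\ell$-thick} if each of its tiles belongs to, or touches, an $\ell\times\ell$ square contained in $D$.

\begin{lemma}\label{l:surf}
For every $D$, $\sum_e|\psi^1(e,D)-\psi^0(e,D)|\le C\chi(D)$. There are constants $f$ and $s$, the same for both phases, such that for $\ell$-thick $D$
\begin{equation}\label{eq:surf}
\sum_e\psi^i(e,D)=f|D|+s|\partial D|+O\big(\chi(D)+|D|\ee^{-c\ell}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the distance from $e$ to the corners. Within that distance $D$ agrees with a union $D'$ of parallel infinite stripes. The reflection in the line through the centre of $e$ orthogonal to the stripes fixes $e$ and $D'$, and exchanges primal and dual vertices. Thus $\psi^0(e,D')=\psi^1(e,D')$. The first claim follows from (\ref{eq:loc}), because $\sum_e\ee^{-cd}\le C\chi(D)$.

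Let $f$ be the value of $\psi^i$ in the whole plane and $f+s_j$ its value in the $j$-th row of a half-plane. Then $|s_j|\le C\ee^{-cj}$; put $s=\sum_js_j$. Different stripes share no vertex and do not interact. If $D$ is $\ell$-thick, the stripe of $e$ can be taken of width at least $\ell$. Hence
\[
\psi^i(e,D)=f+\sum s_j+O(\ee^{-cd}+\ee^{-c\ell}),
\]
where the sum is over the four directions and $j$ is the position of $e$ counted from the first side of $\partial D$ in that direction. In the sum over $e$ each side of $\partial D$ collects $s$, up to errors of the same form.
\end{proof}

\section{A single interface}

In this section $D$ is a rectangle with sides between $\ell$ and $2\ell$, and $\ell$ is large. Arcs end at the midpoints of the sides in $\partial D$. A boundary condition \emph{marks} an even number of these ends and joins the others in neighbouring pairs by \emph{caps}. The caps turn around primal vertices on free parts of the boundary (label 0) and around dual vertices on wired parts (label 1). The label changes at each mark.

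The marks are joined in pairs by non-crossing strands. Let $\alpha$ denote the boundary condition together with this pairing, whose pairs will be called \emph{chords}. Put
\[
Z_D(\alpha)=n^{-|D|/2-|\partial D|/4}\sum_{\omega\text{ realising }\alpha}n^{\#\text{closed loops}} .
\]
Without marks this is $Z^i(D)$ up to a bounded factor, and $Z^1(D)\asymp Z^0(D)$ by Lemma~\ref{l:surf}. For a single chord $xy$ define
\[
Q_D(x,y)=Z_D(xy)/Z^0(D).
\]
Let $I$ be the set of primal vertices on the wired arc, and $N_I$ the number of clusters which meet $I$. Wiring the arc amounts to adding $|I|-1$ open edges, of which $N_I-1$ destroy a loop and the others create one. One loop is then opened into the strand. The weight is therefore multiplied by $n^{|I|-2N_I}$, an increasing function of $\omega$, and
\begin{equation}\label{eq:Q}
Q_D(x,y)\asymp\phi^0_D\big[n^{|I|-2N_I}\big].
\end{equation}

The next inequality is a version, for many interfaces, of the wetting inequality of \cite{dmmr,schonmann}. A continuum analogue is the bound on pure partition functions in \cite{pw}.

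\begin{lemma}\label{l:prod}
$Z_D(\alpha)\le C\,Z^0(D)\prod_{xy\in\alpha}C\,Q_D(x,y)$.
\end{lemma}

\begin{proof}
Choose a chord $xy$ whose ends are consecutive marks. By duality assume that the arc between them is wired. Let $\alpha'$ be obtained by deleting the chord and making the arc free.

Fix the other strands. They avoid the caps of this arc, from which the strand $xy$ separates them, so they also realise $\alpha'$. Given these strands, the configuration under $\alpha'$ in the component adjacent to the arc has a free law $\phi^0_{D'}$ with $D'\subset D$. Restoring the chord multiplies the weight by
\[
\phi^0_{D'}\big[n^{|I|-2N_I}\big]\le\phi^0_{D}\big[n^{|I|-2N_I}\big].
\]
Thus $Z_D(\alpha)\le CQ_D(x,y)Z_D(\alpha')$, and the claim follows by induction.
\end{proof}

The following form of complete wetting holds in all directions and for all positions of the marks.

\begin{lemma}\label{l:tension}
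For $\eps>0$ and $\ell\ge\ell_0(\eps)$,
\[
c_\eps\,\ee^{-(1+\eps)\tau(x-y)}\le Q_D(x,y)\le C\,\ee^{-\tau(x-y)} .
\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} Many copies of the interface will be placed along both sides of one long ordered region. Up to symmetry there are three cases: $x,y$ on the bottom side, with $x$ to the left of $y$; $x$ on the left side and $y$ on the bottom; $x$ on the left side and $y$ on the right. Consider the boundary arc running counterclockwise from $x$ to $y$. By duality it can be assumed wired.

Choose a translation $\gamma$ of the primal lattice with $\gamma=y-x+O(1)$, whose horizontal component exceeds that of $y-x$ by at least 2. In the first case take $\gamma$ horizontal. In the second take its vertical component at least 2 below that of $y-x$. The translates of the arc by $\gamma,2\gamma,\dots,N\gamma$ can be joined into a simple path by $O(1)$ steps each. The path is a line, a staircase or a comb, and all the rectangles $D+j\gamma$ lie above it. They may overlap one another.

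Place below this path its image under a half-turn, so that a straight band of width $\log^2N$ and direction $\gamma$ fits between the two. Close the ends by vertical segments and call $A$ the enclosed set of tiles. It has $O(N)$ corners. Its boundary consists of $2N$ copies of the arc and $O(N)$ further sides. For $N$ large in terms of $\ell$, the constants here do not depend on $D,x,y$. Let $\Lambda$ be a box containing $A$ and the $2N$ copies of $D$, and put $U=\Lambda\setminus A$. Then
\[
\phi^1_\Lambda[A\text{ open}]=\frac{Z^1(U)}{Z^1(\Lambda)},\qquad
\phi^0_\Lambda[A\text{ open}]=\frac{Z^0(U)}{Z^0(\Lambda)}\;\phi^0_U\!\left[\frac{w(\omega\cup A)}{w(\omega)}\right].
\]
By Lemma~\ref{l:surf} the two ratios of partition functions agree up to a factor $\ee^{O(N)}$.

Let $J$ be the set of primal vertices on $\partial A$ and $M$ the number of interior primal vertices. Counting degrees gives $2|A|=4M+2|J|+O(N)$. Since $A$ is connected,
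\[
w(\omega\cup A)/w(\omega)=n^{|A|-2(M+N_J-1)}=n^{|J|-2N_J+O(N)} .
\]
Now $N_J$ is at most the sum of the $2N$ copies of $N_I$, plus $O(N)$. The FKG inequality, the inclusion of each copy of $D$ in $U$, and eq.~(\ref{eq:Q}) give
\[
\frac{\phi^0_\Lambda[A\text{ open}]}{\phi^1_\Lambda[A\text{ open}]}\ge\big(c\,Q_D(x,y)\big)^{2N}.
\]

By log-supermodularity, $\phi^0_\Lambda[\eta]/\phi^1_\Lambda[\eta]$ is a decreasing function of the configuration $\eta$ on $A$. The left side is therefore at most $\phi^0_\Lambda[X]/\phi^1_\Lambda[X]$ for any non-empty event $X$ on $A$. Let $X$ be the existence of an open lengthwise crossing of the band. By (A) and duality, $\phi^1_\Lambda[X]\to1$ and $\phi^0_\Lambda[X]\le\ee^{-N\nu(\gamma)+o(N)}$. Letting $N\to\infty$ yields $Q_D(x,y)^2\le C\ee^{-\nu(x-y)}$.

\emph{Lower bound.} Let $\hat x,\hat y$ be the primal vertices of the tile sides containing $x,y$. If they coincide, $Q_D\asymp1$. Otherwise start from the free boundary condition and remove the caps around $\hat x$ and $\hat y$. This marks $x,y$ and two neighbours $x',y'$. On the event $\hat x\leftrightarrow\hat y$ the chords are $xy$ and $x'y'$. Lemma~\ref{l:prod} and the upper bound give
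\[
\phi^0_D[\hat x\leftrightarrow\hat y]\le CQ_D(x,y)Q_D(x',y')\le CQ_D(x,y)\,\ee^{-\tau(x-y)} .
\]
The left side is at least $c_\eps\ee^{-(2+\eps)\tau(x-y)}$, as follows. Choose $R$, and then $R'$, so that a connection from the centre over any vector $z$ of length between $R$ and $2R$ has probability at least $\ee^{-(2+\eps/2)\tau(z)}$ in the free box of radius $R'$. By finite energy, move $\hat x$ and $\hat y$ to distance more than $R'$ from $\partial D$. Then concatenate such connections along the segment between them, using FKG.
\end{proof}

\section{Phase coexistence}

The $\tau$-perimeter of a polygonal set is the sum of $\tau$ over its sides. Let $\kappa$ be its infimum over planar polygons of unit area. Convex polygons suffice, as is seen by taking convex hulls. This completes the definition of $W$ in (\ref{eq:main}). The geometric facts needed are classical \cite{shlosman,lz}.

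\begin{lemma}\label{l:iso}
On the torus rescaled to unit area, a polygonal set of area $t$ has $\tau$-perimeter at least $W(t)$. This value is approached by a strip, a convex polygon, or the complement of a convex polygon. Moreover $\max W=W(1/2)=\nu(v)$.
\end{lemma}

\begin{proof}
Convexity and reflection symmetry give $\tau(av+bv^\perp)\ge\tau(v)\max(|a|,|b|)$. Decompose the boundary into simple closed curves. If one of them winds, at least two do, and the perimeter is at least $2\tau(v)=\nu(v)$. Otherwise they bound discs which lift to the plane and cover either the set or its complement. Subadditivity of the square root then gives the lower bound $\kappa\sqrt{\min(t,1-t)}$.

A strip parallel to $v$ costs $\nu(v)$. A convex polygon of smaller cost has extent less than 1 along $v$ and $v^\perp$, so it fits in the torus.

Finally, let a polygon have extents $d_\pm$ in the coordinates $a\pm b$. Its $\tau$-perimeter is at least $\tau(v)(d_++d_-)$ and its area is at most $d_+d_-/2$. Hence $\kappa\ge2\sqrt2\,\tau(v)$, which gives the last claim.
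\end{proof}

A \emph{grid} $G$ of mesh $\ell$ is a union of rows and columns of tiles which cuts the torus into rectangular \emph{cells} with sides between $\ell$ and $2\ell$. It exists when $\ell/L$ is small, because in tile coordinates both periods are multiples of the same integer $L$ or $L/\sqrt2$.

Let $K$ be a union of $N$ cells. Fix a configuration $\eta$ outside $K$ which has $j$ \emph{defects}, that is, pairs of adjacent tiles in different states. It induces boundary conditions on the cells, with $O(j)$ marks in all. Away from the defects, each arc outside $K$ belongs either to a cap or to a loop of four arcs. There are $V-|K|/2-|\partial K|/4+O(j+N)$ such loops. At most $j$ loops pass through a defect. By (\ref{eq:loops}), the configurations which extend $\eta$ and realise given pairings $\alpha_D$ have total weight
\begin{equation}\label{eq:cells}
\ee^{O(j+N+1)}\prod_{D\subset K}Z_D(\alpha_D).
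\end{equation}
The identity holds configuration by configuration, so further conditions can be imposed in each cell.

Write $\rho=|\omega|/2V$ for the density of open edges. The upper bound replaces interfaces by polygons, in the spirit of the skeletons of \cite{dks}.

\begin{proposition}\label{p:upper}
$\log Z_T=2fV+o(L)$, and for every closed interval $J$
\[
\limsup_{L\to\infty}\frac1L\log\phi_T[\rho\in J]\le-\inf\{W(t):t\in[0,1],\ h(t)\in J\}.
\]
\end{proposition}

\begin{proof}
Parameters are chosen in the following order: $\delta$ small, $m$ large, $\eps$ small, $L$ large. Put $\ell=\lfloor L/m\rfloor$, and let $J^\delta$ be the $\delta$-neighbourhood of $J$.

\emph{Step 1: large loops are sparse.} By (A) there is $R_0$ such that, under both $\phi^0$ and $\phi^1$, a loop through a given tile reaches distance $R_0$ with probability less than $\eps/8$. By (B) and compactness, this probability is less than $\eps/4$ in a box of some fixed radius $R$, for every boundary condition. Split the tiles into a bounded number of classes with disjoint boxes and apply Azuma's inequality. Except with probability $\ee^{-c_\eps V}$, the large loops visit at most $\eps V$ tiles.

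\emph{Step 2: a grid is frozen.} Condition on a family $\cL$ of large loops with this property. If $\cL$ is empty, condition also on the type of the winding cluster. In each component of the complement of $\cL$, the exterior of the small loops is connected. It belongs to one cluster, dual or primal, which gives the component its label 0 or 1. Let $D_i$ be the set of unvisited tiles with label $i$. The conditional law is $\mu^0_{D_0}\otimes\mu^1_{D_1}$, and $|\partial D_i|\le4\eps V$.

Averaging over $\ell$ consecutive diagonal translates of a grid of mesh $\ell$, one finds a translate $G=G(\cL)$ with
\begin{equation}\label{eq:shift}
\sum_{z\text{ visited}}\ee^{-c\dist(z,G)}\le C\eps V/\ell\le C\eps mL .
\end{equation}
Let $\cal F$ be the event that all tiles of $G\cap D_i$ are in state $i$, for $i=0,1$. By Lemma~\ref{l:local},
\[
\log\phi_T[{\cal F}\,|\,\cL]=\sum_{i}\sum_e\big[\psi^i(e,D_i\setminus G)-\psi^i(e,D_i)\big]+o(1).
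\]
Let $Y$ consist of the visited tiles and the $O(m^2)$ crossings of the grid. The contribution of $e$ is $O(\ee^{-c\dist(e,G)})$. Up to $O(\ee^{-c\dist(e,Y)})$, it equals the change of $\psi^i$ when the nearest line of $G$ is removed from the whole plane. The latter changes add up to $2s-f$ per removed tile. Taking the geometric mean of the two bounds and summing over $e$, the total error is at most $C\sum_{z\in Y}\ee^{-c\dist(z,G)}$. With (\ref{eq:shift}),
\begin{equation}\label{eq:freeze}
\log\phi_T[{\cal F}\,|\,\cL]=(2s-f)|G|+O(\eps mL).
\end{equation}

On $\cal F$ every defect on $G$ involves a visited tile, so their number is $j_G\le C\eps mL$. Given $\cL$, with or without the further conditioning on $\cal F$, eq.~(\ref{eq:conc}) places $\rho$ within $\delta$ of $(h_0|D_0|+h_1|D_1|)/2V$. The exceptional probability is $o(\ee^{-L^{3/2}})$. Summing over $\cL$,
\begin{equation}\label{eq:cut}
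\phi_T[\rho\in J]\le\ee^{-L^{3/2}}+\sum_G\ee^{(f-2s)|G|+C\eps mL}\,\phi_T\big[j_G\le C\eps mL,\ \rho\in J^{2\delta}\big].
\end{equation}

\emph{Step 3: the cells are summed.} Fix $G$, the configuration $\eta$ on $G$, and the pairings. There are at most $\exp[C\eps\log(1/\eps)mL]$ choices, since $|G|\le CmL$ and $2k$ marks have at most $4^k$ non-crossing pairings. By (\ref{eq:surf}),
\begin{equation}\label{eq:cancel}
\ee^{(f-2s)|G|}\prod_DZ^0(D)=\ee^{2fV+O(m^2)} .
\end{equation}
By Lemmas~\ref{l:prod} and~\ref{l:tension}, a cell with $k$ chords satisfies
\begin{equation}\label{eq:chords}
Z_D(\alpha)\le C^{k+1}Z^0(D)\exp\Big[-\sum_{xy\in\alpha}\tau(x-y)\Big].
\end{equation}

Call a cell \emph{short} if its chords have total length at most $\theta\ell$, where $\theta=\theta(\delta)\le\delta$ is fixed below. All but $O(\theta\ell)$ of its boundary then carries one label $i$. A cell is \emph{good} if it is short and its density of open edges is within $\delta$ of $h_i$. Otherwise it is \emph{bad}. The claim is that the bad configurations of a cell contribute at most
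\begin{equation}\label{eq:bad}
C^{k+1}Z^0(D)\,\ee^{-c_\delta\ell},
\end{equation}
with $c_\delta$ independent of $m$. For a cell which is not short this follows from (\ref{eq:chords}).

For a short cell take $i=0$, by duality, and consider first the pure measure $\phi^0_D$. Exploring clusters one at a time shows that given vertices lie in distinct clusters of diameters $d_1,d_2,\dots$ with probability at most $\prod_jC\ee^{-cd_j}$. Let $\Sigma$ be the sum of the diameters of the clusters whose outer loop is large. Then
\[
\phi^0_D\big[\ee^{c\Sigma/2}\big]\le\sum_{j\ge0}\big(C\ell^2\ee^{-cr/2}\big)^j\le2 .
\]
These clusters touch at most $C\ell\Sigma$ tiles, and given them the rest of the cell obeys (\ref{eq:conc}). A deviation $\delta$ of the density thus has probability at most $\ee^{-c\delta\ell}$. Passing to the actual boundary condition changes $O(\theta\ell)$ caps, and hence each weight by a factor $\ee^{O(\theta\ell)}$. For small $\theta$ this proves (\ref{eq:bad}).

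There are of order $m^2$ cells. Configurations in which more than a fraction $\delta$ of them are bad are therefore suppressed by a factor $\ee^{-c'_\delta mL}$.

For the other configurations, draw the chords as straight segments. Give each piece of a cell the label of the boundary arcs it touches, and label the grid tiles by $\eta$. Let $\Omega$ be the region with label 1 and $t$ its area fraction. In a good cell the minority label fills a fraction $O(\theta)$, so $|\rho-h(t)|\le C\delta$. Apart from the chords, $\partial\Omega$ has length $O(j_G+m^2)$. Lemma~\ref{l:iso} gives
\[
\sum_{\rm chords}\tau(x-y)\ge LW_\delta-C\eps mL,\qquad W_\delta=\inf\{W(t):h(t)\in J^{C\delta}\}.
\]
Insert (\ref{eq:cells}) and (\ref{eq:cancel})--(\ref{eq:bad}) in (\ref{eq:cut}). For $\eps$ small,
\[
\phi_T[\rho\in J]\le\ee^{-L^{3/2}}+\frac{\ee^{2fV+\delta L}}{Z_T}\Big(\ee^{-c'_\delta mL}+\ee^{-LW_\delta}\Big).
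\]
The choice $J=[0,1]$ shows that $\log Z_T\le2fV+o(L)$. Lemma~\ref{l:local}, applied to the whole torus, gives $\log Z_T\ge2fV-o(1)$. It remains to let $m\to\infty$ and then $\delta\to0$.
\end{proof}

The lower bound has to locate the number of open edges more precisely.

\begin{proposition}\label{p:lower}
If $t_L\to t$ in $[0,1]$, then
\[
\phi_T\big[\,\big||\omega|-2Vh(t_L)\big|\le L^{4/3}\big]\ge\ee^{-LW(t)-o(L)} .
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{l:iso} there is a region $\Omega$ of area $t_LV$ and $\tau$-perimeter at most $L(W(t)+\eps)$. It is a strip, a dilate of a fixed convex polygon, or the complement of such a dilate. Translate it so that its boundary avoids the tile centres. Label a tile 1 if its centre is in $\Omega$, and 0 otherwise.

Take a grid of mesh $\ell=\lfloor L^{1/4}\rfloor$. Let $K$ be the union of the cells which, together with their frame of grid tiles, carry both labels. There are $O(L/\ell)$ of them, so $|K|=O(L^{5/4})$; constants may now depend on $\eps$. Let $A$ and $B$ be the sets of tiles outside $K$ with labels 1 and 0. They are adjacent at $O(L/\ell)$ places.

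For configurations $a$ on $A$ and $b$ on $B$, let $\Xi(a,b)$ be the weight summed over the configurations on $K$. Log-supermodularity gives $\Xi(a,b)\Xi(1,1)\ge\Xi(1,b)\Xi(a,1)$ and $\Xi(1,b)\Xi(0,0)\ge\Xi(1,0)\Xi(0,b)$. Hence
\begin{equation}\label{eq:super}
\Xi(a,b)\ge\frac{\Xi(1,0)}{\Xi(0,0)}\cdot\frac{\Xi(a,1)\,\Xi(0,b)}{\Xi(1,1)} .
\end{equation}

All but $O(1)$ cells of $K$ are met by a single side of $\Omega$. When $A$ is open and $B$ is closed, such a cell has at most one chord. Its ends are within $O(1)$ of the points where that side crosses the centre line of the frame. Each exceptional cell costs at most a factor $\ee^{C\ell^2}$. By (\ref{eq:cells}) and Lemma~\ref{l:tension},
\[
\Xi(1,0)/\Xi(0,0)\ge\exp\big[-(1+\eps)L(W(t)+\eps)-o(L)\big].
\]

Sum (\ref{eq:super}) over the $a$ and $b$ whose numbers of open edges are within $L^{5/4}$ of $h_1|A|$ and $h_0|B|$. All these configurations belong to the event in the statement. By (\ref{eq:conc}), the second factor sums to at least
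\[
c\,\tilde Z^1(A\cup K)\,\tilde Z^0(B\cup K)\Big/\prod_{D\subset K}Z^1(D).
\]
The sets $A\cup K$ and $B\cup K$ are $\ell$-thick and have $O(L/\ell)$ corners. Moreover
\[
|A\cup K|+|B\cup K|-|K|=2V,\qquad |\partial(A\cup K)|+|\partial(B\cup K)|-|\partial K|=O(L/\ell).
\]
By (\ref{eq:surf}) the last ratio is $\ee^{2fV+o(L)}$, which is $Z_T\,\ee^{o(L)}$ by Proposition~\ref{p:upper}. Let $\eps\to0$.
\end{proof}

\section{The density of states}

Passing from a range of energies to a single level requires some regularity of the entropy. The same property will control the algorithm.

\begin{lemma}\label{l:semi}
For $\beta$ in a bounded subset of $[0,\infty)$ there are $c_1,C>0$ with the following property. If $L$ is large, $P_\beta(E)\ge\ee^{-c_1V}$ and $1\le|j|\le c_1V$, then
\[
S(E+j)+S(E-j)-2S(E)\ge-Cj^2/V .
\]
\end{lemma}

\begin{proof}
Choose at least $cV$ disjoint pairs of neighbouring sites, with no bond between different pairs. Condition on the configuration $\eta$ of all other spins. The energy becomes a constant plus a sum of independent bounded integer variables, with law $p_\eta$ and mean $m_\eta$.

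Each of these variables takes two consecutive values with probability at least $c$. Indeed, for a pair $x,y$, give $y$ a colour absent from the other three neighbours of $x$. Then give $x$ either the colour of $y$, or a colour absent from all four neighbours. The latter exists since $q\ge5$.

Let $|E'-m_\eta|\le c_2V$, with $c_2$ small. A bounded exponential tilt turns $p_\eta$ into a law $\pi$ with mean $E'$ and variance of order $V$. Its characteristic function is bounded in modulus by $\ee^{-cVz^2}$ on $[-\pi,\pi]$. The local limit theorem gives $\pi(E')\ge cV^{-1/2}$, and Fourier inversion gives
\[
|\pi(E'+1)-\pi(E'-1)|\le CV^{-1},\qquad|\pi(E'+1)+\pi(E'-1)-2\pi(E')|\le CV^{-3/2}.
\]
The identity $4ab=(a+b)^2-(a-b)^2$ now shows that $\pi(E'+1)\pi(E'-1)/\pi(E')^2=1+O(1/V)$. This ratio is unaffected by the tilt. Summing second differences of $\log p_\eta$,
\[
p_\eta(E+j)\,p_\eta(E-j)\ge p_\eta(E)^2\ee^{-Cj^2/V}\qquad\text{if }|E-m_\eta|,|j|\le c_2V/2 .
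\]
For the remaining $\eta$, Hoeffding's inequality gives $p_\eta(E)\le2\ee^{-c_3V}$. Averaging over $\eta$ with the Cauchy--Schwarz inequality,
\[
P_\beta(E+j)P_\beta(E-j)\ge\ee^{-Cj^2/V}\big(P_\beta(E)-2\ee^{-c_3V}\big)^2 .
\]
It suffices to take $c_1=\min(c_2,c_3)/2$.
\end{proof}

Let $t(E)$ be $(\Ed-E)/(\Ed-\Eo)$, truncated to $[0,1]$.

\begin{theorem}\label{t:dos}
Let $q\ge5$. For every sequence of integers $E=E_L$ at distance $o(L^{3/2})$ from the interval $[\Eo,\Ed]$,
\[
\log P(E)=-L\,W(t(E))+o(L).
\]
In particular eq.~(\ref{eq:main}) holds uniformly on the coexistence interval. The upper bound holds for all energies.
\end{theorem}

\begin{proof}
Passing to a subsequence, assume that $E/V$ converges and $t(E)\to t$. Given spins of energy $E$, the number $|\omega|$ is binomial with mean $p(2V-E)$. On the coexistence interval this mean is $2Vh(t(E))$. If $0<t<1$, it follows that $P(E)\le2\phi_T[|\rho-h(t)|\le\delta]$ for every $\delta>0$ and large $L$. Proposition~\ref{p:upper} gives the upper bound. For $t=0$ or $1$ the upper bound is trivial.

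For the lower bound, decompose the event of Proposition~\ref{p:lower}, with $t_L=t(E)$, according to the energy. Keep the largest term, at $E'$ say. By Hoeffding's inequality for the binomial law,
\[
P(E')\exp\Big[-c\big(|E'-E|-o(L^{3/2})\big)_+^2/V\Big]\ge\ee^{-LW(t)-o(L)} .
\]
Since $P\le1$, this forces $E'-E=O(L^{3/2})$, so $t(E')\to t$. The upper bound at $E'$ then improves this to $E'-E=o(L^{3/2})$. Also $\log P(E')\ge-LW(t)-o(L)$. Lemma~\ref{l:semi} at $E'$ and the upper bound at $2E'-E$ give
\[
\log P(E)\ge2\log P(E')-\log P(2E'-E)-o(L)\ge-LW(t)-o(L).\qedhere
\]
\end{proof}

\section{The Maxwell construction}

Equal areas for the derivative of the entropy mean equal heights for the two peaks of $S(E)-\beta E$. The second form needs no derivative, and it applies to any function $\hat S$ on a set $\cal E$ of allowed energies.

Let $\hat\beta$ be the unique value for which $\hat S(E)-\hat\beta E$ has the same maximum on the two sides of $E_{\rm m}=(\Eo+\Ed)/2$. Let $E_-\le E_{\rm m}<E_+$ be points where these maxima are attained. The estimate of the interface free energy is
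\[
\hat F=\frac1L\max_{E\in{\cal E},\ E_-\le E\le E_+}\big[\hat S(E_-)-\hat S(E)+\hat\beta(E-E_-)\big].
\]

\begin{theorem}\label{t:maxwell}
Assume that every point of $[\Eo,\Ed]$ is within $o(L^{3/2})$ of $\cal E$, and that $\hat S-S$ is constant on $\cal E$ up to $o(L)$. Then
\[
\hat\beta=\beta_c+o(1/L),\qquad\hat F\to\nu(v).
\]
In particular this holds for the exact entropy.
\end{theorem}

\begin{proof}
The first step is a tail bound: if $E$ is at distance $z$ from $[\Eo,\Ed]$, then
\begin{equation}\label{eq:tail}
P(E)\le C\ee^{-cz^2/V}.
\end{equation}
In a free box with edge weight $y\le n$, the covariance of two edges is at most the probability that they belong to the same cluster. This is seen by conditioning on the cluster of the first. By (A), the derivative in $\log y$ of the probability that an edge is open is therefore bounded. The torus measure dominates the free measure in a box of radius $cL$, so its edge density is at least $h_0-C\log(n/y)-C\ee^{-cL}$. With $y=\ee^\beta-1$ this gives, for $\beta\le\beta_c$ close to $\beta_c$,
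\[
\langle{\cal H}\rangle_\beta\le\Ed+C(\beta_c-\beta)V+1 .
\]
The dual argument gives $\langle{\cal H}\rangle_\beta\ge\Eo-C(\beta-\beta_c)V-1$ for $\beta\ge\beta_c$ close to $\beta_c$. Integration in $\beta$ and Chernoff's bound prove (\ref{eq:tail}).

Up to a constant, $\hat S(E)-\beta_cE=\log P(E)+o(L)$ on $\cal E$. This is at most $o(L)$ everywhere. By Theorem~\ref{t:dos} it is $o(L)$ at the points of $\cal E$ nearest to $\Eo$ and $\Ed$. If $\hat\beta\ge\beta_c$, equality of the two maxima thus requires $(\hat\beta-\beta_c)(E_{\rm m}-\Eo-o(V))\le o(L)$. The opposite case is symmetric, so $\hat\beta-\beta_c=o(1/L)$.

It follows that $\hat S(E)-\hat\beta E=\log P(E)+o(L)$, again up to a constant, and that $\log P(E_\pm)=o(L)$. By (\ref{eq:tail}) both $E_\pm$ are within $o(L^{3/2})$ of the coexistence interval. Theorem~\ref{t:dos} therefore applies on all of $[E_-,E_+]$, and it forces $t(E_-)\to1$ and $t(E_+)\to0$. Hence $\hat F\to\max W$, which is $\nu(v)$ by Lemma~\ref{l:iso}.
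\end{proof}

For the diagonal torus the limit is the series (\ref{eq:diag}), which for $q=10$ is approximately $0.094706$. For the torus of \cite{guagnelli} it is the inverse correlation length along an axis, the quantity for which \cite{bw,bj} give $0.094701$.

\section{LLR sampling for the Potts model}

Fix $u_\pm$ with $0<u_-<\Eo/V$ and $\Ed/V<u_+<2(1-1/q)$. Let the points $E_k$ fill the range $[u_-V,u_+V]$.

\begin{theorem}\label{t:llr}
There is $C=C(q,u_\pm)$ such that, for all large $L$ and every integer $\dE\ge1$,
\begin{equation}\label{eq:err}
\max_k\big|\hat S(E_k)-S(E_k)+S(E_0)\big|\le C\,\dE .
\end{equation}
If $\dE=o(L)$, the Maxwell construction applied to the reconstruction (\ref{eq:rec}) gives $\hat\beta=\beta_c+o(1/L)$ and $\hat F\to\nu(v)$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:semi} applies throughout a slightly larger range. To see this, let $E/V\to u$ with $0<u<2(1-1/q)$. There are a fixed $\beta$ and energies $E'=E+o(V)$ with $P_\beta(E')\ge\ee^{-o(V)}$. In the coexistence interval this is Theorem~\ref{t:dos}. Outside it, take the $\beta\ne\beta_c$ at which the infinite volume energy density is $u$. The free energy is differentiable away from $\beta_c$ \cite{grimmett}, so this $\beta$ exists and ${\cal H}/V\to u$ in probability. Lemma~\ref{l:semi} at $E'$, together with $P_\beta\le1$, gives $P_\beta(E)\ge\ee^{-o(V)}$, as required.

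The increments $b(E)=S(E+1)-S(E)$ thus satisfy $b(E)-b(E-1)\ge-C/V$ on the larger range. They are bounded on $[u_-V,u_+V]$. Indeed, a large positive value would persist over $cV$ levels to the right, and a large negative one over $cV$ levels to the left, contradicting $0\le S\le V\log q$. The negative variation of $b$ is also bounded, and hence so is its total variation.

The root $a_k$ lies between the smallest and the largest increment in its window. Otherwise $g(E)\ee^{-a_kE}$ would be strictly monotone there, and (\ref{eq:llr}) would fail. The mean increment lies between the same bounds. Therefore $|a_k\dE-S(E_{k+1})+S(E_k)|$ is at most $\dE$ times the variation of $b$ in the window. Summing over $k$ proves (\ref{eq:err}), and Theorem~\ref{t:maxwell} gives the rest.
\end{proof}

Two remarks concern the use of this result.
\begin{itemize}
\item Suppose that the $a_k$ are measured with independent centred errors of variance $o(1/\dE)$. There are $O(V/\dE)$ windows, so by Kolmogorov's inequality the accumulated error in (\ref{eq:rec}) is $o(L)$ in probability. The two limits then hold in probability.
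\item The choice $\dE=L$ of \cite{guagnelli} is borderline for (\ref{eq:err}), and Theorem~\ref{t:llr} does not give convergence for it. One extra measurement removes the difficulty. If $\pi_k$ is the restricted distribution sampled in window $k$, then exactly
\[
S(E_{k+1})-S(E_k)=a_k\,\dE+\log\big[\pi_k(E_{k+1})/\pi_k(E_k)\big],
\]
as in successive umbrella sampling \cite{vm}. With the last term included, Theorem~\ref{t:maxwell} applies to every $\dE=o(L^{3/2})$.
\end{itemize}

\section{Conclusion}

The surface term of the entropy of the planar Potts model has been obtained for all $q\ge5$, level by level, across the coexistence interval. It consists of two droplet branches and a plateau, all fixed by the correlation length of the disordered phase. The agreement observed in \cite{guagnelli} for $q=10$ is thereby replaced by an exact limit, and neither complete wetting nor smoothness of the DOS has to be assumed.

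Some questions remain open. The proof gives no rate of convergence, so it does not justify a particular extrapolation formula in $1/L$. It says nothing about the equilibration time inside a window, or about the uncorrected reconstruction at $\dE=L$. Finally, the closed form of the limit rests on a rigorous result for the diagonal torus only; along an axis the numerical value of $\nu$ is taken from the Bethe ansatz computation of \cite{bw}.

\end{document}
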